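# From coarse separators to tree-decompositions: a constant loss in the radius is necessary and sufficient

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that every vertex weighting of a graph has a balanced separator covered by $k$ balls of radius $r$. Abrishami, Czyżewska, Kluk, Pilipczuk, Pilipczuk and Rzążewski recently proved that the graph then has a tree-decomposition whose bags are covered by $O(k^2\log k)$ balls of radius $O(rk^2\log k)$. They asked whether the radius must depend on $k$.

We show that it need not. Radius $11r$ suffices, with a number of balls that is almost linear in $k$. We also show that radius $2r-1$ does not suffice for any number of balls, even when $k=1$. This disproves a conjecture stated by Chudnovsky, Codsi and Kaneshiro. The counterexample adapts the two-scale design that Nguyen, Scott and Seymour used against the coarse Menger conjecture.

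## 1. Introduction

Graphs are finite, $k$ and $r$ are positive integers, and logarithms are to base 2. For $Z\subseteq V(G)$, let $B(Z,\rho)$ be the set of vertices at distance at most $\rho$ from $Z$. A set is **$(m,\rho)$-coverable** if it lies in $B(Z,\rho)$ for some $Z$ with $|Z|\le m$. A tree-decomposition is $(m,\rho)$-coverable if all its bags are.

Given a weighting $\mu:V(G)\to\mathbb R_{\ge0}$, a set $X$ is a *balanced separator* if every component of $G-X$ has weight at most $\mu(V(G))/2$. We say that $G$ **has $(k,r)$-separators** if every weighting has a $(k,r)$-coverable balanced separator.

Coverable tree-decompositions are the coarse analogue of bounded treewidth. They characterise the graphs quasi-isometric to graphs of bounded treewidth [5, 7]. A graph with a $(k,r)$-coverable tree-decomposition has $(k,r)$-separators. We study the converse, whose classical version is due to Robertson and Seymour [8].

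### Previous results

Abrishami et al. conjectured a converse in 2025 and prove it in the current version of their paper.

**Theorem (Abrishami et al. [1]).** *For $k\ge2$, every graph with $(k,r)$-separators has an $(O(k^2\log k),\,O(rk^2\log k))$-coverable tree-decomposition.*

They leave the following problem open.

**Problem A ([1]).** Does every graph with $(k,r)$-separators have an $(\ell,d)$-coverable tree-decomposition, where $\ell$ depends only on $k$ and $r$, and $d$ depends only on $r$?

The strongest form of a positive answer has also been conjectured. Its case $r=1$ is raised in [3], in connection with graphs excluding a planar induced minor.

**Conjecture B ([2, Conjecture 1.3]).** One can take $d=r$.

Positive answers were known in restricted classes, under the stronger assumption that every induced subgraph has $(k,r)$-separators:

- Chudnovsky and Hickingbotham [4] obtained $d=2$ when $r=1$ and $G$ has no induced $K_{t,t}$.
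- Chudnovsky, Codsi and Kaneshiro [2] obtained $d=r$ when $G$ has bounded clique number and no $K_{t,t}$ induced minor.

### New results

We answer Problem A positively and disprove Conjecture B. Define the iterated logarithms by $\lambda_0(k)=k$ and $\lambda_{j+1}(k)=\max\{1,\log\lambda_j(k)\}$. Let $\log^*k$ be the least $j$ with $\lambda_j(k)=1$.

**Theorem 1.** *Every graph with $(k,r)$-separators has a tree-decomposition that is $\big(150\,k\,\lambda_j(k),\ (j+1)r\big)$-coverable for every integer $j\ge10$. In particular, it is both*
$$\big(150\,k\,\lambda_{10}(k),\ 11r\big)\text{-coverable}\qquad\text{and}\qquad\big(150\,k,\ (11+\log^*k)\,r\big)\text{-coverable}.$$

Each of these bounds improves the order of both parameters in [1]. Long subdivisions of $K_k$ show that $\Omega(k)$ balls are needed whatever the radius.

**Theorem 2.** *For all positive integers $r,\ell$ there is a graph with $(1,r)$-separators that has no $(\ell,2r-1)$-coverable tree-decomposition. It has at most $r^3\,2^{O(\ell)}$ vertices.*

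So the best radius in Problem A lies between $2r$ and $11r$.

For brambles we determine the best radius exactly. A *bramble* is a family of nonempty connected vertex sets, any two of which intersect or are joined by an edge.

**Theorem 3.** *If $G$ has $(k,r)$-separators, then for every bramble of $G$ some $\big(k(\lceil\log k\rceil+2),\,2r\big)$-coverable set meets all its members. With radius $2r-1$, no number of balls depending only on $k$ and $r$ suffices.*

### Where the ideas come from

The counterexample of Nguyen, Scott and Seymour [6] to the coarse Menger conjecture has two scales. A network of long paths supplies connectivity that a few balls cannot destroy. A tree of short edges, placed above it, makes chosen parts of the graph close.

Theorem 2 uses this design. Our long paths form a subdivided clique. Above them we place a short structure that turns each member of a chosen family of separators into a subset of one ball.

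The binary tree in [6] also illustrates the difficulty in Problem A. Objects that are close at one level combine into a larger object at the next, and no fixed radius accounts for all levels. The same cascade occurs in [1], where nearby balls are repeatedly merged.

The proof of Theorem 1 uses no lemma from [6], but is designed to stop this cascade after one step. We keep an ordered list of balls of radius $2r$ and never merge them. The list may be arbitrarily long. We maintain that no small separator splits an earlier entry from a later one, with a *larger safety margin at the earlier entry*. This asymmetry lets us insert a new entry in $k+1$ steps, and it forces the whole list into $3k+1$ balls of radius $11r$.

The other ingredients are standard: the recursive scheme of [8], multiplicative reweighting, and hashing by random linear maps.

## 2. Setting up Theorem 1

In Sections 2–5, $G$ has $(k,r)$-separators. This property passes to components, and tree-decompositions of components can be joined, so we assume that $G$ is connected. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$, and let $N[C]=C\cup N(C)$.

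For $Z\subseteq V(G)$, a **$Z$-region** is the vertex set of a component of $G-B(Z,r)$. A **cut** is a set of at most $k$ vertices. A cut $Z$ **halves** a weighting if every $Z$-region has at most half the total weight. It halves a set if it halves the indicator function of that set. Supersets of balanced separators are balanced, so every weighting is halved by some cut.

A similar observation to the next one is used in [1].

**Lemma 4.** *Let $Z\subseteq V(G)$, let $D$ be a $Z$-region, let $v\in N[D]$, and let $z\notin D$. Then both $\operatorname{dist}(v,Z)$ and $\operatorname{dist}(z,Z)$ are at most $\operatorname{dist}(v,z)+r$.*

*Proof.* A shortest path from $v$ to $z$ contains a vertex of $N(D)$, and $N(D)\subseteq B(Z,r)$. ∎

### The game

We describe the usual recursive construction of a tree-decomposition as a game. Let $C_0=V(G)$. In round $t\ge1$:

1. We choose a set $Z_t\subseteq V(G)$ that meets $C_{t-1}$.
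2. An opponent chooses the vertex set $C_t$ of a component of $G[C_{t-1}\setminus B(Z_t,r)]$. If there is none, the game ends.

The sets $C_t$ strictly decrease, so the game is finite. Also $N[C_t]\subseteq N[C_{t-1}]$, and
$$N(C_t)\subseteq N(C_{t-1})\cup\big(C_{t-1}\cap B(Z_t,r)\big).\tag{1}$$
By induction,
$$N(C_t)\subseteq B(Z_1\cup\dots\cup Z_t,\ r).\tag{2}$$

Any strategy for us yields a tree-decomposition. Its nodes are the histories $(C_0,\dots,C_{t-1})$ that can occur, and the children of a history are its extensions by one round. The bag of this node is the right-hand side of (1). Indeed, induction from the leaves, using (1), shows that the subtree at this node is a tree-decomposition of $G[N[C_{t-1}]]$ whose root bag contains $N(C_{t-1})$.

It therefore suffices to keep each $Z_t$ small and each $N(C_t)$ coverable. We will choose
$$Z_t=Z_t'\cup Z_t''\cup\{v_t\},$$
where $v_t\in C_{t-1}$ is arbitrary and $Z_t',Z_t''$ are cuts. Thus $|Z_t|\le q:=2k+1$. The cuts $Z_t'$ deal with old rounds (Section 3), and the cuts $Z_t''$ deal with recent rounds (Section 4).

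Say that a set $Z$ has been **played** if $Z\subseteq Z_s$ for some completed round $s$. In that case let $D(Z)$ be the $Z$-region containing $C_s$. It contains every later $C_t$, so
$$N[C_t]\subseteq N[D(Z)]\qquad\text{for all }t\ge s.\tag{3}$$

After round $t$, call a vertex $x$ **alive** if $B(x,2r)$ meets $N[C_t]$, and **dead** otherwise. A dead vertex stays dead. Lemma 4 and (3) give the following rule.

> **(∗)** If $Z$ has been played, $\operatorname{dist}(x,Z)>3r$ and $x\notin D(Z)$, then $x$ is dead.

## 3. Coherent lists and old rounds

A cut $Z$ **splits** an ordered pair of vertices $(x,y)$ if
$$\operatorname{dist}(x,Z)>9r,\qquad \operatorname{dist}(y,Z)>3r,$$
and $x,y$ lie in different $Z$-regions.

A list $F=(x_1,\dots,x_n)$ of vertices is **coherent** if no cut splits any pair $(x_i,x_j)$ with $i<j$. This definition refers to all cuts of $G$, whether played or not. Deleting entries preserves coherence. We also write $F$ for the set of entries.

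**Lemma 5 (covering).** *If $F$ is coherent, then $B(F,2r)$ is $(3k+1,\,11r)$-coverable.*

*Proof.* It suffices to show that $F$ is $(3k+1,9r)$-coverable. Scan $F=(x_1,\dots,x_n)$ backwards from $x_n$. Select an entry whenever it is at distance more than $6r$ from all entries already selected. Stop when $2k+1$ entries have been selected or the list is exhausted. Let $P$ be the selected set.

If $|P|\le2k$, then $F\subseteq B(P,6r)$ and we are done. Otherwise let $x_m$ be the entry at which the scan stopped. Then $x_m,\dots,x_n\in B(P,6r)$.

Let $Z$ be a cut that halves $P$. Each vertex of $Z$ is within distance $3r$ of at most one member of $P$. Hence at least $k+1$ members of $P$ are at distance more than $3r$ from $Z$. Each $Z$-region contains at most $k$ members of $P$, so two of these members, say $y$ and $y'$, lie in different $Z$-regions.

If $i<m$ and $\operatorname{dist}(x_i,Z)>9r$, then $Z$ splits $(x_i,y)$ or $(x_i,y')$. This contradicts coherence. Thus $x_1,\dots,x_{m-1}\in B(Z,9r)$, and $F\subseteq B(P\cup Z,9r)$. ∎

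The next lemma is the main step. Its bound does not depend on the length of the list.

**Lemma 6 (insertion).** *At any point in the game, let $F$ be a coherent list and let $y$ be a vertex. By choosing the cuts $Z_t'$ suitably for at most $k+1$ rounds, we can ensure that the game ends or one of the following holds:*

1. *$y$ is dead;*
2. *the list of alive entries of $F$, followed by $y$, is coherent.*

*This holds however the rest of each $Z_t$ is chosen.*

*Proof.* Call an entry $x$ of $F$ an *obstacle* if some cut splits $(x,y)$. If no obstacle is alive, then outcome 2 holds. As long as $y$ and some obstacle are alive, take the **earliest** alive obstacle $x$ in $F$ and play a cut that splits $(x,y)$.

Suppose that after $k+1$ such rounds the game has not ended and neither outcome holds. Let $u_1,\dots,u_{k+1}$ be the obstacles chosen, and let $Y_1,\dots,Y_{k+1}$ be the corresponding cuts. Let $u_{k+2}$ be an obstacle that is still alive.

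Fix $i\le k+1$. Since $y$ is alive and $\operatorname{dist}(y,Y_i)>3r$, rule (∗) gives $y\in D(Y_i)$. Hence $u_i\notin D(Y_i)$, and by (∗) the vertex $u_i$ dies when $Y_i$ is played.

We claim that
$$\operatorname{dist}(u_j,Y_i)\le3r\qquad\text{whenever }1\le i<j\le k+2.\tag{4}$$
The obstacle $u_j$ is alive after $Y_i$ is played. So it differs from $u_i$, and it comes after $u_i$ in $F$ by the choice of $u_i$. Suppose that $\operatorname{dist}(u_j,Y_i)>3r$. We have $\operatorname{dist}(u_i,Y_i)>9r$, and $Y_i$ does not split $(u_i,u_j)$ because $F$ is coherent. So $u_j$ lies in the same $Y_i$-region as $u_i$. This region is not $D(Y_i)$, so by (∗) the vertex $u_j$ is dead once $Y_i$ is played. This contradiction proves (4).

By (4), the $k+1$ vertices $u_2,\dots,u_{k+2}$ are all within distance $3r$ of $Y_1$. Since $|Y_1|\le k$, there are $2\le i<j\le k+2$ with $\operatorname{dist}(u_i,u_j)\le6r$. Using (4) again,
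$$\operatorname{dist}(u_i,Y_i)\le\operatorname{dist}(u_i,u_j)+\operatorname{dist}(u_j,Y_i)\le9r.$$
This is impossible, because $Y_i$ splits $(u_i,y)$. ∎

Each insertion plays new balls, which must be dealt with in turn. We keep up by compressing them in large batches. Put $T=30k^3$.

**Lemma 7 (old rounds).** *We can choose the cuts $Z_t'$ so that, however $Z_t''$ and $v_t$ are chosen, after every round $t$ the set*
$$N[C_t]\cap\bigcup_{s\le t-2T}B(Z_s,r)$$
*is $(3k+1,\,11r)$-coverable.*

*Proof.* Divide the game into phases of $T$ consecutive rounds. We maintain a coherent list $F$, initially empty, from which only dead entries are ever deleted. In the first phase take $Z_t'=\emptyset$. For $p\ge1$, phase $p+1$ has two parts.

*Compression.* Let $A_0$ be the union of the sets $Z_s$ over the rounds $s$ of phase $p$. Then
$$|A_0|\le qT\le90k^4<2^{10k}.$$
For $i=1,\dots,10k$, use one round to play a cut $Q_i$ that halves $A_{i-1}$, and put $A_i=A_{i-1}\cap D(Q_i)$. Then $|A_i|\le|A_{i-1}|/2$, so $A_{10k}=\emptyset$. Let $Q=Q_1\cup\dots\cup Q_{10k}$, so that $|Q|\le10k^2$.

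Each $z\in A_0$ lies outside some $D(Q_i)$. By Lemma 4 and (3), from now on
$$N[C_t]\cap B(A_0,r)\subseteq B(Q,2r).\tag{5}$$

*Insertion.* Apply Lemma 6 to each $y\in Q$ in turn. If $y$ is dead at the end of its turn, discard it. Otherwise delete the dead entries of $F$ and append $y$. The list remains coherent. From then on, $y$ belongs to $F$ for as long as it is alive.

The two parts take at most $10k+10k^2(k+1)\le T$ rounds. In any remaining rounds of the phase take $Z_t'=\emptyset$.

Now let $s\le t-2T$ and $v\in N[C_t]\cap B(Z_s,r)$. The phase following the one that contains $s$ is complete by the end of round $t$. By (5), $v$ is within distance $2r$ of some vertex $y$ in the set $Q$ of that phase. This $y$ is alive, because $v\in N[C_t]$. Hence $y\in F$, and $v\in B(F,2r)$. Lemma 5 finishes the proof. ∎

Lemma 7 already solves Problem A, since the last $2T$ rounds contribute only $O(k^4)$ balls of radius $r$. We now reduce that number.

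## 4. Recent rounds

Let $h(a)=1+4\log a$ for real $a\ge1$, and let $h^{(j)}$ be its $j$-th iterate, with $h^{(0)}(a)=a$.

**Lemma 8.** *We can choose the cuts $Z_t''$ so that the following holds, however $Z_t'$ and $v_t$ are chosen. After every round $t$ and for every integer $j\ge0$, the set*
$$N[C_t]\cap\bigcup_{t-2T<s\le t}B(Z_s,r)$$
*is $\big(8q+q\,h^{(j)}(2T),\ (j+1)r\big)$-coverable.*

*Proof.* After round $t$, a *token* is a pair $(z,s)$ with $1\le s\le t$ and $z\in Z_s$. We regard it as located at $z$. It has three attributes:

- Its *age* is $a=t-s+1$.
- Its *streak* is $b=t-u$, where $u$ is the last round in $\{s,\dots,t\}$ with $z\notin D(Z_u)$. Such a round exists, since $z\notin D(Z_s)$.
- Its *weight* is $(3/2)^b/a^2$.

There are at most $q$ tokens of each age. Let $W_t$ be the total weight after round $t$, with $W_0=0$. Give each vertex the total weight of the tokens located at it, and choose $Z_{t+1}''$ to halve this weighting.

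Since $D(Z_{t+1})\subseteq D(Z_{t+1}'')$, the tokens located in $D(Z_{t+1})$ had total weight at most $W_t/2$. In round $t+1$ each of their weights grows by a factor of at most $3/2$. All other tokens, including the new ones, now have streak zero. Their total weight is at most $q\sum_{a\ge1}a^{-2}\le2q$. Therefore
$$W_{t+1}\le\tfrac34W_t+2q,$$
and so $W_t\le8q$ for all $t$.

Fix $t$. Call a token *heavy* if its weight is at least 1. There are at most $8q$ heavy tokens. Let $v$ belong to the set in the statement. We prove by induction on $j$ that $v$ is within distance $(j+1)r$ of a token that is heavy or has age at most $h^{(j)}(2T)$. This implies the lemma.

The case $j=0$ is immediate. Suppose that $(z,s)$ is such a token for $j$, with age $a$ and streak $b$. If it is heavy, it also serves for $j+1$.

Otherwise $(3/2)^b<a^2$, so $b\le4\log a$. By the definition of the streak, $z\notin D(Z_{t-b})$. Lemma 4 and (3) give
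$$\operatorname{dist}(v,Z_{t-b})\le(j+2)r.$$
The tokens created in round $t-b$ have age $b+1\le h(a)\le h^{(j+1)}(2T)$. One of them therefore serves for $j+1$. ∎

## 5. Proof of Theorem 1

Choose the cuts $Z_t'$ by Lemma 7 and the cuts $Z_t''$ by Lemma 8. This strategy does not depend on $j$.

Write $\lambda_j=\lambda_j(k)$. We have
$$h(2T)=1+4\log(60k^3)\le25+12\log k\le37\lambda_1$$
and
$$h(37\lambda_j)\le25+4\log\lambda_j\le37\lambda_{j+1}.$$
Hence $h^{(j)}(2T)\le37\lambda_j$ for all $j\ge1$.

Let $j\ge10$. Every bag is contained in a set of the form $N(C_t)\cup B(Z_{t+1},r)$. By (2) and Lemmas 7 and 8, this set is covered by at most
$$(3k+1)+(8q+37q\lambda_j)+q\ \le\ 4k+46q\lambda_j\ \le\ 150\,k\,\lambda_j$$
balls of radius $(j+1)r$, where we used $q\le3k$. The two particular bounds are the cases $j=10$ and $j=10+\log^*k$. ∎

The theorem also gives a coarse duality between brambles and tree-decompositions.

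**Corollary 9.** *Suppose that for every bramble of $G$, some $(k,r)$-coverable set meets all its members. Then $G$ has a tree-decomposition as in Theorem 1.*

*Proof.* Given a weighting, the connected sets with more than half the total weight form a bramble. A set meeting all of them is a balanced separator. So $G$ has $(k,r)$-separators. ∎

## 6. Proof of Theorem 2

Fix $r,\ell\ge1$. Let $n=16\ell$ and $V=\mathbb F_2^{\,n}$.

### The long paths

Let $H$ be obtained from the complete graph on $V$ by replacing each edge $uv$ with a path $P_{uv}$ of length $4r$. Let $m_{uv}$ be the midpoint of $P_{uv}$. For nonempty $A\subseteq V$, let $H_A$ be the connected subgraph consisting of $A$ and all paths $P_{uv}$ with $u,v\in A$.

A *label* is a triple $\sigma=(f,U,w)$, where $f:V\to\mathbb F_2^{\,3}$ is linear, $U\subseteq V$ has size two, and $w\in V(H)$. A label determines a partition of $V$. Its parts are the two singletons $\{u\}$ with $u\in U$, and the nonempty sets $f^{-1}(a)\setminus U$ with $a\in\mathbb F_2^{\,3}$. Put
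$$M_\sigma=\{w\}\cup\{m_{uv}: u\text{ and }v\text{ lie in different parts}\}.$$

**Lemma 10.** *Every weighting of $H$ has a balanced separator of the form $M_\sigma$.*

*Proof.* We may assume that the total weight is 1. Assign each vertex of $H$ to a nearest vertex of $V$, breaking ties arbitrarily. Let $p(u)$ be the total weight assigned to $u\in V$.

Let $U$ consist of two vertices with the largest values of $p$, and let $x$ be the smaller of these two values. Then
$$\sum_{u\in V\setminus U}p(u)^2\le x(1-2x)\le\tfrac18.$$
Choose a linear map $f:V\to\mathbb F_2^{\,3}$ uniformly at random. Two distinct vectors have the same image with probability $1/8$, so
$$\mathbb E\sum_{a\in\mathbb F_2^3}p\big(f^{-1}(a)\setminus U\big)^2\le\tfrac18+\tfrac18=\tfrac14.$$
Fix $f$ for which this sum is at most $1/4$. Then $p(f^{-1}(a)\setminus U)\le1/2$ for every $a$.

Delete from $H$ all midpoints $m_{uv}$ with $u,v$ in different parts. There remains one component for each part $A$, and its weight is at most $p(A)$. So a component of weight more than $1/2$ must belong to a singleton $\{u\}$ with $u\in U$, and is therefore a tree.

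There is at most one such component. If it exists, let $w$ be a weighted centroid of it, that is, a vertex whose deletion leaves pieces of at most half its weight. Otherwise choose $w$ arbitrarily. Then $M_{(f,U,w)}$ is a balanced separator. ∎

### The short structure

Construct $G$ from $H$ as follows.

- Add a vertex $y_\sigma$ for every label $\sigma$.
- Join every two of these new vertices by a path of length $r$, called a *top path*.
- Join each $y_\sigma$ to each vertex of $M_\sigma$ by a path of length $r$, called a *leg*.

The interiors of the added paths are new and pairwise disjoint. There are at most $r\,2^{O(n)}$ vertices in $H$ and at most $r\,2^{O(n)}$ labels. Hence $|V(G)|\le r^3\,2^{O(\ell)}$.

**Lemma 11.** *$G$ has $(1,r)$-separators.*

*Proof.* Consider a weighting of $G$ with total weight 1. Suppose first that the interior of some added path has weight more than $1/2$. The ball of radius $r$ around an end of that path contains it, and so is a balanced separator.

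Otherwise, move the weight of the interior of each leg to its end in $H$. This gives a weighting of $H$ with total weight at most 1. Let $M_\sigma$ be a balanced separator for it, as in Lemma 10.

Let $X$ consist of $M_\sigma$ and all the vertices $y_\tau$. Then $X\subseteq B(y_\sigma,r)$. Each component of $G-X$ is either the interior of an added path, or a component of $H-M_\sigma$ together with the interiors of the legs that end in it. In both cases its weight is at most $1/2$. ∎

### A bramble that small balls cannot cover

**Lemma 12.** *For each $c\in V(G)$ there are a subspace $L\subseteq V$ of codimension at most 6 and a set $E\subseteq V$ of size at most 6 such that $B(c,2r-1)$ is disjoint from $H_{L\setminus E}$.*

*Proof.* Choose two labels $\sigma,\tau$ as follows.

- If $c\in V(H)$, let $\sigma=\tau$ be any label whose third entry is $c$.
- If $c$ is a vertex $y_\sigma$, or is interior to a leg at $y_\sigma$, take this $\sigma$ and let $\tau=\sigma$.
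- If $c$ is interior to a top path, let $y_\sigma$ and $y_\tau$ be its ends.

Consider a path of length at most $2r-1$ from $c$ to a vertex of $H$. Its first vertex in $H$ lies in $M_\sigma\cup M_\tau$, since otherwise it would contain a whole top path and a whole leg. After that vertex it stays in $H$, since leaving $H$ and returning requires two whole legs. Thus every vertex of $B(c,2r-1)\cap V(H)$ is at distance less than $2r$ *in $H$* from $M_\sigma\cup M_\tau$.

Write $\sigma=(f,U,w)$. Choose $u_w\in V$ with $\operatorname{dist}_H(w,u_w)\le2r$, and put
$$L_\sigma=\ker f,\qquad E_\sigma=U\cup\{u_w\},\qquad A=L_\sigma\setminus E_\sigma.$$
We claim that $\operatorname{dist}_H(M_\sigma,H_A)\ge2r$.

The set $A$ lies in one part of the partition determined by $\sigma$. So if $u,v$ are in different parts, then the interior of $P_{uv}$ avoids $H_A$, and $\operatorname{dist}_H(m_{uv},H_A)\ge2r$. Also $u_w\notin A$, so $\operatorname{dist}_H(u_w,H_A)\ge4r$, and hence $\operatorname{dist}_H(w,H_A)\ge2r$. This proves the claim.

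Define $L_\tau$ and $E_\tau$ in the same way. Then $L=L_\sigma\cap L_\tau$ and $E=E_\sigma\cup E_\tau$ satisfy the lemma. ∎

Let $\mathcal B$ be the family of all sets $V(H_{L\setminus E})$, where $L$ is a subspace of $V$ of codimension at most $6\ell$ and $E\subseteq V$ has size at most $6\ell$. For any two such pairs $(L,E)$ and $(L',E')$,
$$|L\cap L'|\ge2^{n-12\ell}=2^{4\ell}>12\ell\ge|E\cup E'|.$$
So the members of $\mathcal B$ are nonempty and connected, and they pairwise intersect.

Given at most $\ell$ balls of radius $2r-1$, apply Lemma 12 to each. Intersect the resulting subspaces and take the union of the exceptional sets. This gives a member of $\mathcal B$ that avoids all the balls. Hence
$$\text{no }(\ell,2r-1)\text{-coverable set meets every member of }\mathcal B.\tag{6}$$

Now take any tree-decomposition of $G$. For each member of $\mathcal B$, the nodes whose bags meet it form a subtree. These subtrees pairwise intersect, so by the Helly property they have a common node. By (6), the bag at that node is not $(\ell,2r-1)$-coverable. Together with Lemma 11, this proves Theorem 2. ∎

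## 7. Proof of Theorem 3

The second assertion follows from Lemma 11 and (6).

For the first, we may assume that $G$ is connected. Put $m=k(\lceil\log k\rceil+2)$, and suppose that no $(m,2r)$-coverable set meets all members of a bramble $\mathcal B$.

For each $Z$ with $|Z|\le m$, some member of $\mathcal B$ avoids $B(Z,r)$. All such members lie in the same $Z$-region, which we denote by $\beta(Z)$. If $Z\subseteq Y$ and $|Y|\le m$, then $\beta(Y)\subseteq\beta(Z)$.

For every probability distribution $\mu$ on $V(G)$, some cut $Z$ satisfies $\mu(\beta(Z))\le1/2$. By the minimax theorem, there is a random cut $\mathbf Z$ such that
$$\Pr[v\in\beta(\mathbf Z)]\le\tfrac12\qquad\text{for every }v\in V(G).\tag{7}$$

Let $\nu(z)=\Pr[z\in\mathbf Z]$. This weighting has total weight at most $k$. Starting from $Y=\emptyset$, repeatedly add to $Y$ a cut that halves the restriction of $\nu$ to $\beta(Y)$. After $\lceil\log k\rceil+2$ steps, we have $|Y|\le m$ and $\nu(\beta(Y))\le1/4$. Thus $\mathbf Z\cap\beta(Y)=\emptyset$ with probability at least $3/4$.

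Choose $K\in\mathcal B$ that avoids $B(Y,2r)$. Then $K\subseteq\beta(Y)$. By Lemma 4, no vertex outside $\beta(Y)$ is within distance $r$ of $K$. So whenever $\mathbf Z\cap\beta(Y)=\emptyset$, the set $K$ avoids $B(\mathbf Z,r)$, and hence $K\subseteq\beta(\mathbf Z)$. This contradicts (7) for any $v\in K$. ∎

## 8. Remaining questions

We do not know whether $11r$ in Theorem 1 can be lowered to $2r$. By Theorem 3, a better lower bound cannot come from a bramble. We also do not know whether $O(k)$ balls and radius $O(r)$ can be achieved together; Theorem 1 comes within a factor of $O(\log^*k)$ in the radius. Finally, Theorem 2 does not address the variant of Conjecture B in which every induced subgraph is assumed to have $(k,r)$-separators.
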